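\documentclass[10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Unavoidable Cycle Lengths in Large 3-Connected Graphs of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lyngsie and Merker proved that, for every odd integer $k$, every sufficiently large 3-connected cubic graph has cycles of all lengths modulo $k$. We prove a stronger conclusion for all degrees: every sufficiently large 3-connected graph of bounded maximum degree has $k$ cycles whose lengths form an arithmetic progression with difference two. It follows that the theorem of Lyngsie and Merker holds for all regular graphs, with a bound that does not depend on the degree. We also show that a single vertex of large degree can destroy these conclusions, even in graphs with arbitrarily long cycles.
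\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and simple, and undefined terminology follows Diestel~\cite{diestel}. We call a graph \emph{$k$-rich} if, for some integer $c$, it has cycles of each of the lengths $c, c+2,\dots,c+2(k-1)$. When $k$ is odd, a $k$-rich graph has cycles of all lengths modulo $k$.

Large minimum degree forces richness, by a theorem of Gao, Huo, Liu, and Ma.

\begin{theorem}[\cite{ghlm}]\label{thm:ghlm}
For every positive integer $k$, a graph of minimum degree at least $k+1$ has $k$ cycles whose lengths form an arithmetic progression with difference one or two.
\end{theorem}

Less is known when the degrees are small. Bondy and Vince~\cite{bv} showed that minimum degree three forces two cycles whose lengths differ by one or two. Gao, Li, Ma, and Xie~\cite{glmx} found two cycles of consecutive even lengths in every 3-connected graph on at least six vertices. Thomassen~\cite{thomassen} found cycles of all even lengths modulo $k$ in cubic graphs of large girth. The result closest to ours replaces girth by connectivity and order.

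\begin{theorem}[Lyngsie and Merker \cite{lm}]\label{thm:lm}
For every odd positive integer $k$, there is an integer $f_{\ref{thm:lm}}(k)$ such that every $3$-connected cubic graph of order at least $f_{\ref{thm:lm}}(k)$ has cycles of all lengths modulo $k$.
\end{theorem}

They also showed that 2-connectivity is not enough. The graphs $K_{3,n}$, whose cycles have length four or six, show that minimum degree three is not enough either. This leaves the following problem. We recall it as a conjecture from~\cite{lm}, and the wording is ours.

\begin{conjecture}\label{conj}
For every odd positive integer $k$, there is an integer $N(k)$ such that, for every $d\ge3$, every $3$-connected $d$-regular graph of order at least $N(k)$ has cycles of all lengths modulo $k$.
\end{conjecture}

Our goal is to prove a strengthening of this conjecture. We first describe the structures that we use.

Every path is given a direction. For vertices $u<v$ of a path $P$, we write $P[u,v]$ for the subpath between them and $P(u,v)$ for $P[u,v]-\{u,v\}$. A \emph{switch} is a pair of paths that have the same two distinct ends and whose lengths differ by one or two. Its \emph{interior} is the set of vertices internal to at least one of the two paths.

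Let $r\in\{2,3\}$. An \emph{$r$-frame} $F$ of \emph{length} $n$ has $r$ disjoint paths, called \emph{rails}, one of which is \emph{central}. Each rail is cut into $n$ consecutive nonempty subpaths, its \emph{pieces}. For each $i$ and each non-central rail, a path called a \emph{rung} joins the $i$th piece of that rail to the $i$th piece of the central rail. No internal vertex of a rung lies on a rail or on another rung. The $i$th \emph{cell} is the union of the $i$th pieces and their $r-1$ rungs, so each cell is connected. If $r=2$, the frame also has a \emph{return}, which is a path that joins the ends of the central rail and has no other vertex, and no edge, on a rail or a rung. For an interval $I$ of indices, $F[I]$ is the union of the cells indexed by $I$ and the rail edges between them.

Our main result is the next theorem.

\begin{theorem}\label{thm:main}
For all integers $k\ge2$ and $\Delta\ge3$, there is an integer $f_{\ref{thm:main}}(k,\Delta)$ such that every $3$-connected graph with maximum degree at most $\Delta$ and order at least $f_{\ref{thm:main}}(k,\Delta)$ is $k$-rich.
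\end{theorem}

\begin{corollary}\label{cor:regular}
For every integer $k\ge2$, there is an integer $f_{\ref{cor:regular}}(k)$ such that every $3$-connected regular graph of order at least $f_{\ref{cor:regular}}(k)$ is $k$-rich. In particular, Conjecture~\ref{conj} is true.
\end{corollary}

In a bipartite graph the $k$ lengths are consecutive even numbers. In other graphs our proof does not control their parity.

Since $K_{3,n}$ has no long cycle, one might hope to replace the degree bound by large circumference. This is not possible.

\begin{theorem}\label{thm:example}
There are $3$-connected graphs of arbitrarily large circumference in which all vertices but one have degree at most $1024$ and no cycle has length $15$ modulo $29$.
\end{theorem}

Our method comes from the work of Allred, Ding, and Oporowski~\cite{ado} on unavoidable induced subgraphs. They use bridges to build a long ladder, and they clean it by resolving crosses, that is, by rerouting the rails along crossing rungs and discarding the spans in between. We resolve crosses among up to three rails, and we make use of the discarded spans. A long span produces a cycle that can be turned into a switch. If no long span can be discarded, the frame contains a small window that changes lengths just as well. The way we turn a cycle into a switch is due to Bondy and Vince~\cite{bv}, and the plan of stringing many switches along one cycle is that of Lyngsie and Merker~\cite{lm}. We have not tried to make the bounds small.

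Section~\ref{sec:ears} shows that a ladder with many ears forces richness. Section~\ref{sec:rooms} introduces rooms, which are local parts of a frame, and identifies two useful kinds. Section~\ref{sec:sheltered} shows that a room with little contact with the outside is of one of these kinds. Section~\ref{sec:frames} deals with the other possibility by adding a rail. Theorem~\ref{thm:example} is proved in Section~\ref{sec:example}, and Theorem~\ref{thm:main} in Section~\ref{sec:main}.

Throughout Sections~\ref{sec:ears}--\ref{sec:frames}, the integers $k\ge2$ and $\Delta\ge3$ are fixed, all constants may depend on them, and $G$ is a 3-connected graph of maximum degree at most $\Delta$.

\section{Ladders With Many Ears}\label{sec:ears}

An \emph{eared ladder} of \emph{length} $m$ consists of the following paths:
\begin{enumerate}
\item two disjoint paths $X$ and $Y$;
\item $2m$ disjoint $X$--$Y$ paths, the \emph{rungs}, which meet $X$ and $Y$ in the same order, the first and last of them at the ends of $X$ and $Y$; their ends on $X$ are denoted $p_1<q_1<\dots<p_m<q_m$;
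\item a path $W$ from $p_1$ to $q_m$, the \emph{return}; and
\item for each $i$, a path $E_i$ with two distinct ends on $X(p_i,q_i)$, the $i$th \emph{ear}.
\end{enumerate}
No edge or internal vertex of a rung, an ear, or the return lies on another of these paths. This section is devoted to the following lemma.

\begin{lemma}\label{lem:eared}
There is an integer $f_{\ref{lem:eared}}$ such that $G$ is $k$-rich if it contains an eared ladder of length $f_{\ref{lem:eared}}$.
\end{lemma}

We begin with two elementary facts. A finite set $A$ of integers is \emph{$b$-fine} if $\max A-\min A\le b$ and $2$ is an integer combination of differences of elements of $A$. The two lengths of a switch form a $2$-fine set.

\begin{lemma}\label{lem:sum}
For every positive integer $b$, there is an integer $f_{\ref{lem:sum}}(b)$ such that a sum of at least $f_{\ref{lem:sum}}(b)$ sets, each of which is $b$-fine, contains a $k$-term arithmetic progression with difference two.
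\end{lemma}

\begin{proof}
Up to translation there are at most $2^b$ sets that are $b$-fine. Hence there is an $s$ such that every $b$-fine set $A$ has elements $a_j,a_j'$ with $2=\sum_{j=1}^s(a_j-a_j')$. A sum of $s$ copies of $A$ then contains two numbers that differ by two, and a sum of $(k-1)s$ copies contains the required progression. So we may take $f_{\ref{lem:sum}}(b)=2^b(k-1)s$.
\end{proof}

\begin{lemma}\label{lem:comb}
For every positive integer $m$, there is an integer $f_{\ref{lem:comb}}(m)$ with the following property. Let $z_1,z_2,\dots$ be at least $f_{\ref{lem:comb}}(m)$ distinct vertices of a connected subgraph $K$ of $G$. Then $K$ contains a path $Z$ and $m$ disjoint, possibly trivial, paths to $Z$ from vertices $z_{i_1},\dots,z_{i_m}$, where $i_1<\dots<i_m$ and the ends on $Z$ occur in this order.
\end{lemma}

\begin{proof}
Take a minimal subtree of $K$ that contains all the vertices $z_i$, and suppress its other vertices of degree two. The result is a large tree of maximum degree at most $\Delta$, so it has a path with $m^2$ internal vertices. Let $Z$ be the corresponding path of $K$. Each of these $m^2$ vertices either is some $z_i$ or starts a branch, leaving $Z$, that contains some $z_i$. By the Erd\H{o}s--Szekeres theorem, $m$ of these indices are monotone along $Z$. Reverse $Z$ if necessary.
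\end{proof}

The next lemma is a rooted version of the argument of Bondy and Vince~\cite{bv}. It uses a standard strengthening of Menger's theorem~\cite{perfect}: if there are three disjoint $D$--$T$ paths, then the ends in $T$ of any two disjoint $D$--$T$ paths are among the ends of some three disjoint $D$--$T$ paths.

\begin{lemma}\label{lem:switch}
Let $T$ be a set of at least three vertices that induces a connected subgraph of $G$, and let $p,q\in T$ be distinct. Suppose that some cycle $D$ of $G-T$ has two disjoint $D$--$T$ paths ending at $p$ and $q$. Then $G$ has a switch whose ends are in $T$, whose interior avoids $T$, and at least one of whose ends is $p$ or $q$.
\end{lemma}

\begin{proof}
Among all cycles $D$ as in the statement, choose one that maximizes the component $K$ of $G-V(D)$ containing $T$. Every component of $G-V(D)$ has at least three neighbors on $D$.

Suppose that $D$ has a chord or that $G-V(D)$ has a second component. Then there are a neighbor $a\in V(D)$ of $K$ and a path $M$ with both ends in $D-a$, where $M$ is a chord or has its interior in that second component. Let $D'$ be the cycle of $D\cup M$ that avoids $a$. The two paths from $p$ and $q$ to $D$ lie in $K$ except for their last vertices. They extend to disjoint paths to $D'$ along the discarded arc of $D$, in opposite directions if necessary. The component of $G-V(D')$ containing $T$ includes $K$ and $a$, a contradiction. Thus every vertex $v$ of $D$ has a neighbor $v^+$ in $K=G-V(D)$.

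Take three disjoint $D$--$T$ paths, two of which end at $p$ and $q$. Delete their ends on $D$, and extend what remains to a spanning forest of $K$ in which each component has exactly one vertex of $T$. Give color $1$ to the component containing $p$, color $2$ to the component containing $q$, and color $3$ to all other components. When $v$ is an end of one of the three paths, choose $v^+$ on that path. Give each $v\in V(D)$ the color of $v^+$. All three colors appear on $D$.

Let $D$ have length $\ell$, and let $h=\lceil \ell/2\rceil-1$. Then $\gcd(h,\ell)\le2$, so the rotation of $D$ by $h$ steps has at most two orbits. One orbit has two colors, and so there are vertices $u$ and $v$ of different colors that are $h$ steps apart. The two $u$--$v$ arcs of $D$ differ in length by $\ell-2h\in\{1,2\}$. Extend both arcs through $u^+$ and $v^+$, and then along the forest to $T$. This gives the switch, since one of the two colors is $1$ or $2$.
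\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:eared}]
Let $s=f_{\ref{lem:sum}}(2)$, $t=\Delta f_{\ref{lem:comb}}(2s)$, and $u=\max\{s,2t+1\}$. We show that $m=s+2(t+u^2)$ is a suitable length. By Lemma~\ref{lem:sum}, it suffices to find a cycle that contains one path from each of $s$ switches, in such a way that any set of these paths can be exchanged for their partners.

Let $L$ be the eared ladder without its ears. Initially, let $U_i=V(X[p_i,q_i]\cup E_i)$. For $i=1,\dots,m$ in turn, apply Lemma~\ref{lem:switch} to the cycle in $X[p_i,q_i]\cup E_i$, the vertices $p_i$ and $q_i$, and the set
\[
T=\Bigl(V(L)\cup\bigcup_j U_j\Bigr)\setminus\bigl(U_i\setminus\{p_i,q_i\}\bigr).
\]
Call the resulting switch $\Sigma_i$, and add its interior to $U_i$. At each stage the sets $U_j$ are disjoint and connected, and they meet $L$ exactly in $X[p_j,q_j]$. In particular, $T$ is connected.

If $s$ of the switches $\Sigma_i$ have both $p_i$ and $q_i$ as ends, we insert them into the cycle $X\cup W$ and are done. Otherwise, after reversing the ladder if necessary, there are $t+u^2$ indices $i$ for which $\Sigma_i$ joins $p_i$ to a vertex $z_i\notin U_i$. Call these indices \emph{active}.

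Let $\Lambda$ be the union of $L$ and the subgraphs induced by the sets $U_j$. For an interval $I=[a,a']$, let $\Lambda[I]$ consist of $X[p_a,q_{a'}]$, the rungs with an end on this path, the subpath of $Y$ between the first and last of them, and the subgraphs induced by the sets $U_j$ with $j\in I$. We claim that one of the following holds.
\begin{enumerate}
\item[(a)] There are $s$ active indices $i$ and pairwise disjoint intervals $J_i\ni i$ with $z_i\in\Lambda[J_i]$.
\item[(b)] There are an interval $I$, a connected subgraph $K$ disjoint from $\Lambda[I]$, and $t$ active indices $i\in I$ with $z_i\in K$.
\end{enumerate}
If $t$ active indices have $z_i$ in the interior of $W$, then (b) holds with $I=[1,m]$. Otherwise, for $u^2$ active indices there is a smallest interval $J_i\ni i$ with $z_i\in\Lambda[J_i]$. Among $u^2$ intervals, either $u$ are pairwise disjoint, which gives (a), or $u$ contain a common index $c$. In the second case, $t$ of the corresponding indices $i$ lie on the same side of $c$. Then (b) holds with $I=[1,c-1]$ or $I=[c+1,m]$, and with $K=\Lambda-V(\Lambda[I])$. This proves the claim.

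Suppose that (a) holds, and write $J_i=[a,a']$. Let $L'=(L\cap\Lambda[J_i])-V(X(p_i,q_i))$. The graph obtained from $L'$ by adding the edge $p_aq_{a'}$ is 2-connected. Take one path of $\Sigma_i$. If $z_i$ is not on $L'$, then it lies in some $U_j$ with $j\in J_i\setminus\{i\}$, and we extend the path inside $U_j$ until it reaches $L'$. We obtain a path that meets $L'$ exactly in its two distinct ends, and adding it preserves 2-connectivity. Any two edges of a 2-connected graph lie on a common cycle, so some $p_a$--$q_{a'}$ path contains our path of $\Sigma_i$. The rest of this $p_a$--$q_{a'}$ path lies in $\Lambda[J_i]$ and avoids the interior of $\Sigma_i$. Substituting these $s$ paths into $X\cup W$ gives the required cycle.

Suppose that (b) holds, and write $I=[a,a']$. Each $z_i$ has a neighbor in $U_i$, so a vertex equals $z_i$ for at most $\Delta$ indices. By Lemma~\ref{lem:comb}, there are a path $Z$ in $K$ and active indices $i_1<\dots<i_{2s}$ in $I$ whose vertices $z_i$ are joined to $Z$, in order, by disjoint paths of $K$. Start with the cycle formed by $X[p_a,q_{a'}]$, the rungs at $p_a$ and $q_{a'}$, and the subpath of $Y$ between them. For each pair $(i,i')=(i_{2j-1},i_{2j})$, replace $X[p_i,q_{i'}]$ by the following route. Follow a path of $\Sigma_i$ to $z_i$, go to $Z$, follow $Z$, go to $z_{i'}$, and pass through $U_{i'}$ to $q_{i'}$. These $s$ routes are disjoint, and the result is the required cycle.
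\end{proof}

\section{From Many Rooms to Many Cycle Lengths}\label{sec:rooms}

In this section we reduce richness to a local property of frames.

Let $F$ be an $r$-frame of length $n$ in $G$. A \emph{room} is a pair $(I,H)$, where $I\subseteq[2,n-1]$ is an interval and $H$ is a subgraph of $G$ that contains $F[I]$ and no other vertex of $F$. The first vertices of the rails of $F[I]$ are the \emph{entrances} of the room, and their last vertices are its \emph{exits}. Two rooms are \emph{separate} if their graphs are disjoint and at least two cells lie between their intervals.

A \emph{linkage} is a set of $r$ disjoint paths in $H$ from entrances to exits, and a \emph{passage} is a set of $r-1$ such paths. An \emph{ear} of a linkage is a path in $H$ that has two distinct ends on one member of the linkage, and has no other vertex and no edge on any member. The room is \emph{eared} if some linkage has an ear. It is \emph{$b$-adjustable} if it has a family of passages, all with the same set of starting vertices and the same set of final vertices, whose total lengths form a $b$-fine set.

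Suppose that $r-1$ disjoint paths run along all rails but one, which we call \emph{idle}. Within one cell, a rung at the idle rail can move one of the paths onto that rail. The rail at the other end of the rung then becomes idle. Since each non-central rail has a rung to the central rail in every cell, any rail can be made idle within two consecutive cells. We call this operation \emph{steering}.

\begin{lemma}\label{lem:rooms}
For every positive integer $b$, there is an integer $f_{\ref{lem:rooms}}(b)$ such that $G$ is $k$-rich if some frame in $G$ has $f_{\ref{lem:rooms}}(b)$ pairwise separate rooms, each of which is eared or $b$-adjustable.
\end{lemma}

\begin{proof}
Let $m=f_{\ref{lem:eared}}$ and $f_{\ref{lem:rooms}}(b)=f_{\ref{lem:sum}}(b)+6(m+1)+1$.

Suppose first that $f_{\ref{lem:sum}}(b)$ of the rooms are $b$-adjustable. Choose a passage from the family of each. Join consecutive passages along the rails, steering in two cells between the rooms. This gives $r-1$ disjoint paths from the first cell to the last. If $r=3$, join the two paths inside the first cell and inside the last cell. If $r=2$, close the single path through these two cells and the return. In each case we get a cycle whose part outside the rooms need not change when the passages do. Lemma~\ref{lem:sum} shows that $G$ is $k$-rich.

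Otherwise $6(m+1)+1$ of the rooms are eared. In each of them, replace the rails by a linkage that has an ear. This produces $r$ disjoint \emph{new rails} from the first cell to the last. Consider one of these rooms other than the last, and let $X$ be the new rail that carries its ear. In each of the two cells following the room, a rung joins $X$ to another new rail, and we may take this to be the same new rail $Y$ in both cells. Some $m+1$ rooms give the same ordered pair $(X,Y)$.

Keep the ears of these rooms except the first. For each kept ear, take the second rung following the previous one of these rooms and the first rung following its own room. Truncate $X$ and $Y$ at the first and last of these $2m$ rungs. A return can be found in the union of the discarded ends of $X$, the first and last cells, and either the third new rail or the return of the frame. We have an eared ladder of length $m$, and Lemma~\ref{lem:eared} applies.
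\end{proof}

\section{Rooms With Few Exposed Cells}\label{sec:sheltered}

We now resolve crosses to show that a room has one of the two properties above, provided that a long stretch of it has no contact with the rest of the frame.

Let $F$ be an $r$-frame of length $n$, and let $I$ be an interval. A cell of $F[I]$ is \emph{exposed in $I$} if it has a neighbor in a component of $G-V(F[I])$ that contains a vertex of $F$. Let $H(I)$ be the subgraph of $G$ induced by $F[I]$ together with all components of $G-V(F[I])$ that contain no vertex of $F$. If $I\subseteq[2,n-1]$, then $(I,H(I))$ is a room. Disjoint intervals $I$ give disjoint graphs $H(I)$.

A \emph{bridge} of a linkage in $H$ is either an edge that is not on the linkage but has both ends on it, or a component of $H$ minus the vertices of the linkage, together with its edges to the linkage. In the second case, the component is the \emph{interior} of the bridge. The vertices of a bridge that lie on the linkage are its \emph{attachments}.

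Set
\[
\lambda=15\Delta(3\Delta+2),\qquad \nu=\Delta(\lambda+6\Delta+2),\qquad \mu=(3\lambda+1)(\nu+1),\qquad \beta=3\mu+9\Delta+9.
\]

\begin{lemma}\label{lem:sheltered}
If an interval $I\subseteq[2,n-1]$ has $\lambda+100$ consecutive cells that are not exposed in $I$, then the room $(I,H(I))$ is eared or $\beta$-adjustable.
\end{lemma}

\begin{proof}
Write $H=H(I)$, and suppose that the room is neither eared nor $\beta$-adjustable. In this proof the rails are those of $F[I]$, and they form a linkage. Since there are no ears, a bridge of any linkage has at most one attachment on each member of that linkage.

Let $J_0$ index the middle $\lambda$ of the given cells, and let $J_d$ be $J_0$ extended by $d$ indices on each side. Call a vertex of $H$ \emph{inner} if all its neighbors in $G$ belong to $H$. The vertices of $F[J_{50}]$ are inner, and so are the vertices of $H-V(F)$.

\medskip\noindent
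(1) \emph{The attachments of a bridge of the rails lie in cells whose indices differ by at most $8$.}

\smallskip
Suppose that a bridge $B$ has attachments $u$ on a rail $Q$ in cell $i$, and $v$ on a rail $Q'\ne Q$ in cell $j\ge i+9$. Since $B$ has at most one attachment on the central rail, it contains rungs from at most one cell. So there are four consecutive cells strictly between $i$ and $j$ that have no rung in $B$.

Let one path follow $Q$ to $u$, cross $B$ to $v$, and follow $Q'$ to its exit. Let $r-1$ further paths start on the rails other than $Q$, and steer them in the first two of the four cells so that $Q'$ becomes idle. These $r$ paths form a linkage. In the last two of the four cells, $Q'$ is unused and has two rungs to one other rail. These rungs and the subpath of $Q'$ between them form an ear. This contradiction proves (1).

\medskip\noindent
(2) \emph{Suppose that a bridge $B$ of some linkage has a nonempty interior consisting of inner vertices. Then $r=3$, the bridge has one attachment on each member of the linkage, and its interior is a tree with at most $3\Delta$ vertices.}

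\smallskip
The attachments of $B$ separate its interior from the rest of $G$, so there are at least three of them. This gives the first two assertions. Let $T$ be the set of vertices of $G$ outside the interior of $B$. It induces a connected graph, because every component left after deleting the three attachments is adjacent to all three.

If the interior of $B$ contains a cycle, then Menger's theorem and Lemma~\ref{lem:switch} give a switch in $B$ between two attachments. Follow one member of the linkage to the switch, cross it, and follow the second member to its exit. Together with the third member, this gives two passages that make the room $2$-adjustable, a contradiction. So the interior is a tree. If it has $s$ vertices, then it sends at least $3s-2(s-1)=s+2$ edges to the three attachments. Hence $s\le3\Delta$, and (2) follows.

\medskip
A \emph{connector} is a bridge of the rails that has an attachment in $F[J_{40}]$. Every rail vertex in $F[J_{40}]$ is an attachment of a connector. By (1), a connector contains no rung of a cell outside $J_{48}$, so its interior vertices are inner. By (2), a connector is either an edge between two rails or a bridge attached to all three rails whose interior is a small tree. In the second case, a vertex of degree at most one in the tree is adjacent to at least two attachments. So the connector contains a \emph{tripod}: a subdivision of $K_{1,3}$ with one leaf on each rail, with at most $3\Delta+2$ edges, and with a leg of length one.

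\medskip\noindent
(3) \emph{If all rail vertices omitted by a linkage lie in $F[J_{40}]$, then the linkage does not omit $3\Delta+1$ consecutive vertices of a rail.}

\smallskip
Such consecutive vertices would lie in the interior of one bridge of the linkage. That interior consists of omitted rail vertices and interior vertices of connectors, all of which are inner. This contradicts (2).

\medskip
Suppose that two connectors have attachments $u<u'$ on a rail $Q$, that their respective attachments on a rail $Q'$ are $v$ and $v'$ with $v'<v$, and that all four vertices lie in $F[J_{40}]$. We say that the connectors \emph{cross}. To resolve the cross, follow $Q$ to $u$ and pass through the first connector to $v$ and on along $Q'$; and follow $Q'$ to $v'$ and pass through the second connector to $u'$ and on along $Q$. The resulting linkage omits $Q(u,u')$ and $Q'(v',v)$ and no other rail vertices. By (3), the path $Q(u,u')$ has at most $3\Delta$ vertices.

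\medskip\noindent
(4) \emph{Let $P$ be a subpath with $\lambda$ vertices of a rail $Q$, contained in $F[J_d]$ with $d\le16$. Then another rail $Q'$ has a subpath $P'$ with $3\lambda$ vertices, contained in $F[J_{d+8}]$, such that no connector is attached to both $P'$ and $Q$. Moreover, some connector attached to $P$ meets $Q'$ before $P'$, and another meets $Q'$ after $P'$.}

\smallskip
Choose $15\Delta$ vertices of $P$, spaced $3\Delta+2$ apart, and a connector at each. These connectors are distinct, and no two of them cross on $Q$ and another rail. At least $5\Delta$ of them meet the same set of rails, and each shares an attachment with fewer than $2\Delta$ others. So there are three pairwise disjoint connectors $B_1,B_2,B_3$ that meet the same rails, and that do so in this order on each.

Suppose that, on each of these rails, at most $\mu$ vertices lie strictly between $B_1$ and $B_3$. We construct passages that agree outside the window between $B_1$ and $B_3$, so that their lengths differ by at most $\beta$.

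Assume first that the three connectors are edges between $Q$ and $Q'$. For $h,h'\in\{Q,Q'\}$, consider the path that starts on $Q$, is on $h$ after $B_1$, is on $h'$ after $B_2$, and is on $Q$ after $B_3$. If $r=3$, add the third rail to make a passage. The length $\ell(h,h')$ has the form $x(h)+y(h')$, plus one if $h\ne h'$. Therefore
\[
\ell(Q,Q')+\ell(Q',Q)-\ell(Q,Q)-\ell(Q',Q')=2.
\]

Assume next that the three connectors contain tripods. A tripod can move a path from either occupied rail to the idle one. For rails $h$ and $h'$, consider the passage whose idle rail is $Q$ at the start, $h$ after $B_1$, $h'$ after $B_2$, and $Q$ after $B_3$. Name the rails $1,2,3$, and let $w_h$ be the length of the leg to rail $h$ in the tripod of $B_2$, where $w_1=1$. The length $\ell(h,h')$ has the form $x(h)+y(h')$, plus $w_h+w_{h'}$ if $h\ne h'$. Therefore
\begin{align*}
\ell(1,2)+\ell(2,3)+\ell(3,1)-\ell(1,1)-\ell(2,2)-\ell(3,3)&=2(w_1+w_2+w_3),\\
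\ell(2,3)+\ell(3,2)-\ell(2,2)-\ell(3,3)&=2(w_2+w_3).
\end{align*}
The two right-hand sides differ by $2$. In both cases the lengths form a $\beta$-fine set, contrary to our assumption.

Thus some rail $Q'$ has more than $\mu$ vertices strictly between $B_1$ and $B_3$, and $Q'\ne Q$ because $\lambda\le\mu$. By (1), these vertices lie in $F[J_{d+8}]$. Consider a connector attached to one of them and to $Q$. Its attachment on $Q$ is within distance $3\Delta+1$ of $P$ along $Q$, since otherwise it would cross $B_1$ or $B_3$ with more than $3\Delta$ vertices of $Q$ in between. There are therefore at most $\nu$ such connectors. Deleting their attachments from the part of $Q'$ between $B_1$ and $B_3$ leaves a subpath with at least $3\lambda$ vertices. This proves (4).

\medskip
Let $P_1$ be a subpath with $\lambda$ vertices of a rail $Q_1$ in $F[J_0]$. By (4), another rail $Q_2$ has a subpath $P_2$ with $\lambda$ vertices whose connectors all avoid $Q_1$. This is impossible if $r=2$. So $r=3$, and the connectors at $P_2$ are edges to the third rail $Q_3$.

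Applying (4) to $P_2$ gives a subpath $P_3$ of $Q_3$ with $\lambda$ vertices whose connectors are edges to $Q_1$. Applying (4) to $P_3$ gives a subpath of $Q_1$ with $3\lambda$ vertices. It contains a subpath $P_4$ with $\lambda$ vertices that is disjoint from $P_1$. The statements (3) and (4) are unchanged when all rails are reversed, so we may assume that $P_4$ comes after $P_1$.

By (4), there are connectors from $P_1$ to a vertex of $Q_2$ after $P_2$, from $P_2$ to a vertex of $Q_3$ after $P_3$, and from $P_3$ to a vertex of $Q_1$ after $P_4$. For each $i\in\{1,2,3\}$, follow $Q_i$ from its entrance to the chosen connector at $P_i$, cross to the next rail, and follow that rail to its exit. These three paths form a linkage that omits $P_4$ and omits no rail vertex outside $F[J_{24}]$. This contradicts (3) and completes the proof.
\end{proof}

\section{From a Long Frame to Many Rooms}\label{sec:frames}

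The aim of this section is to remove the hypothesis about exposed cells.

\begin{lemma}\label{lem:frame}
There is an integer $f_{\ref{lem:frame}}$ such that $G$ is $k$-rich if it contains a $2$-frame of length $f_{\ref{lem:frame}}$.
\end{lemma}

We treat separately the frames with few exposed cells and those with many.

\begin{lemma}\label{lem:few}
For every positive integer $t$, there is an integer $f_{\ref{lem:few}}(t)$ such that $G$ is $k$-rich if it contains a frame of length $f_{\ref{lem:few}}(t)$ in which every interval $I$ has fewer than $t$ cells exposed in $I$.
\end{lemma}

\begin{proof}
A sufficiently long frame has $f_{\ref{lem:rooms}}(\beta)$ intervals of $t(\lambda+101)$ cells each, which avoid the first and last cells and have at least two cells between any two of them. Each such interval $I$ has $\lambda+100$ consecutive cells that are not exposed in $I$. The rooms $(I,H(I))$ are pairwise separate, so Lemmas~\ref{lem:sheltered} and~\ref{lem:rooms} apply.
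\end{proof}

\begin{lemma}\label{lem:many}
For every positive integer $m$, there is an integer $f_{\ref{lem:many}}(m)$ with the following property. Suppose that at least $f_{\ref{lem:many}}(m)$ cells of a frame $F$ are exposed in an interval $I$. Then there are a rail $Q$ of $F[I]$, a path $Z$ disjoint from $F[I]$, indices $\min I<i_1<\dots<i_m<\max I$ with $i_{j+1}\ge i_j+3$, and disjoint $Q$--$Z$ paths $M_1,\dots,M_m$ whose ends occur on $Z$ in this order. The path $M_j$ meets $F[I]$ only in cell $i_j$, and it has no internal vertex on a rail of $F[I]$.
\end{lemma}

\begin{proof}
Let $f_{\ref{lem:many}}(m)=2+18\Delta f_{\ref{lem:comb}}(m)$, and ignore the first and last cells of $F[I]$. The graph $F-V(F[I])$ has at most two components. So at least half of the remaining exposed cells have a neighbor in one component $K$ of $G-V(F[I])$. At least a third of these have indices that are congruent modulo three.

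In each of these cells, choose a vertex with a neighbor in $K$. If it is an internal vertex of a rung, continue from it along the rung to the central rail. For at least a third of the cells we arrive at the same rail $Q$. Since degrees are at most $\Delta$, there are $f_{\ref{lem:comb}}(m)$ of these cells whose chosen neighbors in $K$ are distinct. Now apply Lemma~\ref{lem:comb} to these neighbors.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frame}]
Let $m=f_{\ref{lem:rooms}}(\beta)$, $t_3=f_{\ref{lem:many}}(2m)$, and $n_3=f_{\ref{lem:few}}(t_3)$. We first show that $G$ is $k$-rich if it contains a $3$-frame $F$ of length $n_3$.

By Lemma~\ref{lem:few}, we may assume that some interval $I$ has at least $t_3$ exposed cells. Take $Q$, $Z$, and $M_1,\dots,M_{2m}$ from Lemma~\ref{lem:many}. For each $j\le m$, the paths $M_{2j-1}$ and $M_{2j}$ and the subpath of $Z$ between them form an ear with both ends on $Q$. Adding this ear to $F[[i_{2j-1},i_{2j}]]$ gives an eared room of the $3$-frame $F[I]$. These $m$ rooms are pairwise separate, and so Lemma~\ref{lem:rooms} applies.

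Now let $t_2=f_{\ref{lem:many}}(n_3)$ and $f_{\ref{lem:frame}}=f_{\ref{lem:few}}(t_2)$, and let $F$ be a $2$-frame of length $f_{\ref{lem:frame}}$. Again we may assume that some interval $I$ has at least $t_2$ exposed cells. Take $Q$, $Z$, and $M_1,\dots,M_{n_3}$ from Lemma~\ref{lem:many}. The two rails of $F[I]$ and the path $Z$ are the rails of a $3$-frame of length $n_3$ with central rail $Q$. The rungs of its $j$th cell are $M_j$ and the rung of cell $i_j+1$ of $F$. By the first part of the proof, $G$ is $k$-rich.
\end{proof}

\section{Graphs With One Vertex of Large Degree}\label{sec:example}

This section gives the construction for Theorem~\ref{thm:example}. It uses two small graphs, each of which has two \emph{ends} and some \emph{tips}.

A \emph{diamond} is a $4$-cycle in which two opposite vertices are the ends and the other two are the tips. A \emph{brush} is a complete binary tree of height nine together with a new vertex, the \emph{apex}, that is adjacent to all $512$ leaves. Its ends are the root and the apex, and its tips are the leaves. A \emph{segment} is obtained by chaining two diamonds, two brushes, and two more diamonds, identifying an end of each with an end of the next, so that the two brushes share their apex.

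\begin{proof}[Proof of Theorem~\ref{thm:example}]
For $n\ge3$, arrange $n$ segments in a ring, and join the last end of each to the first end of the next by a \emph{ring edge}. Call this graph $R$. Let $G$ be obtained from $R$ by adding a vertex $z$ adjacent to all tips. All vertices other than $z$ have degree at most $1024$.

The graph $R$ is 2-connected, so deleting $z$ and at most one other vertex does not disconnect $G$. Deleting the tips from $R$ leaves a forest whose vertices have degree at least three in $R$, and no tip has both of its neighbors in the same component of this forest. Hence every connected set of vertices of $R$ that contains no tip has at least three neighbors in $R$. After two vertices of $R$ are deleted, each remaining component of $R$ therefore contains a tip, which is adjacent to $z$. Thus $G$ is 3-connected.

Each segment is bipartite, with its tips in one class and its two ends in the other. Every path between the ends of a brush has length $10$, so every path between the ends of a segment has length $28$. In a diamond, a path from an end to a tip has length $1$ or $3$. In a brush, a path from the apex to a tip has length at most $19$, a path from the root to a tip has length between $9$ and $29$, and a path between two tips has length at most $38$. It follows that, within a segment,
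\begin{enumerate}
\item[(i)] a path from an end to a tip has odd length, which lies in $[1,5]\cup[13,33]$; and
\item[(ii)] a path between two tips has even length at most $38$.
\end{enumerate}

A cycle that avoids $z$ either goes around the ring and has length $29n$, or lies in one segment and has even length at most $20$. A cycle through $z$ that uses no ring edge has even length at most $40$, by (ii). None of these lengths is $15$ modulo $29$.

A cycle through $z$ that uses $j\ge1$ ring edges has length $a+a'+3+29(j-1)$, where $a$ and $a'$ are lengths as in (i). The sum $a+a'$ is even and lies in $[2,10]\cup[14,66]$. It is therefore not $12$ modulo $29$, and the length of the cycle is not $15$ modulo $29$. Since $G$ has a cycle of length $29n$, the proof is complete.
\end{proof}

\section{Proving the Main Theorem}\label{sec:main}

It remains to find a long $2$-frame, for which we use a theorem of Oporowski, Oxley, and Thomas. Let $W_n$ be the wheel with $n$ spokes. To define $V_n$, take disjoint paths $x_1\dots x_n$ and $y_1\dots y_n$, add the edges $x_iy_i$ for all $i$ and the edge $x_1x_n$, and contract $x_1y_1$ and $x_ny_n$.

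\begin{theorem}[\cite{oot}]\label{thm:oot}
For every integer $n\ge3$, there is an integer $f_{\ref{thm:oot}}(n)$ such that every $3$-connected graph of order at least $f_{\ref{thm:oot}}(n)$ contains a subdivision of $W_n$, $V_n$, or $K_{3,n}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=\max\{f_{\ref{lem:frame}}+2,\Delta+1\}$ and $f_{\ref{thm:main}}(k,\Delta)=f_{\ref{thm:oot}}(n)$. Let $G$ be a 3-connected graph of at least this order and of maximum degree at most $\Delta$. Both $W_n$ and $K_{3,n}$ have a vertex of degree $n>\Delta$, so $G$ contains a subdivision of $V_n$. The subdivided paths $x_2\dots x_{n-1}$ and $y_2\dots y_{n-1}$ are the rails of a $2$-frame of length $n-2$, whose return is the subdivided path $x_2x_1x_nx_{n-1}$. Merging cells and discarding rungs if necessary, we obtain a $2$-frame of length $f_{\ref{lem:frame}}$. By Lemma~\ref{lem:frame}, the graph $G$ is $k$-rich.
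\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
Let $f_{\ref{cor:regular}}(k)=f_{\ref{thm:main}}(k,2k)$, and let $G$ be a 3-connected $d$-regular graph of at least this order. If $d\le2k$, apply Theorem~\ref{thm:main}. If $d\ge2k+1$, then Theorem~\ref{thm:ghlm} gives $2k$ cycle lengths in arithmetic progression with difference one or two, and $k$ of them form a progression with difference two. Finally, when $k$ is odd, the $k$ terms of a progression with difference two represent all residues modulo $k$.
\end{proof}

\end{document}
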